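\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem*{AsmZ}{Assumption Z}
\newtheorem*{AsmQ}{Assumption Q}
\newcommand{\one}{\mathbf{1}}
\newcommand{\iv}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator*{\argmax}{argmax}
\begin{document}

\title{\textbf{Uniform and Efficient Inference for Threshold Regression Models}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies confidence sets for the threshold of a time series regression when the threshold effect may be absent, weak, a kink, a shrinking or fixed jump, or anything in between. Hidalgo, Lee and Seo (2019) gave a set that is valid at a fixed kink and along a shrinking jump. We show that its coverage can be arbitrarily small between these two cases. We construct a set whose coverage converges to the nominal level uniformly over all threshold effects, under conditional heteroscedasticity and four moments. A modified set is uniformly valid and has length of the optimal order at every value of the effect, with no logarithmic loss. When the threshold is identified and the jump is small, both sets attain the sharp lower bound on expected length for Gaussian errors. We also prove that two sets are needed: uniformly exact coverage is incompatible with length of order $1/n$ at a fixed jump.
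\end{abstract}

\section{\textbf{INTRODUCTION}}

This paper asks how accurately the threshold of a regression can be located by a confidence set that is valid whatever the threshold effect. The usual theory treats one kind of effect at a time. Chan (1993) studied a fixed jump, and Hansen (2000) a jump that shrinks with the sample size. Hidalgo, Lee and Seo (2019), henceforth HLS, found that least squares converges at the cube-root rate under a kink. Their Theorem 2 shows that a single confidence set, based on a rescaled quasi-likelihood ratio, has the right limiting coverage both at a fixed kink and along Hansen's sequences. That result is pointwise. It does not cover a kink accompanied by a small jump, a fixed jump, or an effect of order $n^{-1/2}$, and it does not say whether a shorter set exists.

Later work has addressed parts of the problem. Hidalgo, Lee, Lee and Seo (2022) allowed for shrinking kinks and proved a cube-root minimax bound for point estimation. Yu and Phillips (2023) proposed least favourable critical values for weak effects, and Yu (2026) derived critical values for the convex hull of the likelihood ratio set. Under a fixed jump, Hansen's critical values are known to be conservative for Gaussian errors; see Hansen (2000) and, for a persistent threshold variable, Chen and Stengos (2026). Gong and Seo (2022) studied a grid bootstrap that is robust to continuity for GMM in short panels.

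There are related results for break dates. Elliott and M\"uller (2007) obtained sets that are valid regardless of the size of the break, and Elliott, M\"uller and Watson (2015) computed nearly optimal tests in the Gaussian limit problem. Hore and Ramdas (2026) gave distribution-free sets under exchangeability. The multiscale intervals of Frick, Munk and Sieling (2014) and of Gavioli-Akilagun and Fryzlewicz (2023) have optimal length up to logarithms. Verzelen et al.\ (2023) removed the logarithm in localizing a shift in the mean of independent sub-Gaussian data. We know of no earlier set for the threshold model that is both uniformly valid and of optimal length.

Let $J$ be the size of the jump at the threshold and $\delta_3$ the change in the slope of the threshold variable. Our results are expressed through
\begin{equation}\label{rate}
r_n=\min\big\{1,\ (nJ^2)^{-1},\ (n\delta_3^2)^{-1/3}\big\}.
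\end{equation}
First, we give a set whose coverage tends to the nominal level uniformly in the threshold effect, zero included. Its length is of order $\max\{r_n,\ell_n/n\}$, where $\ell_n\to\infty$ as slowly as the user likes. Second, a modified set is uniformly valid and has length of order $r_n$. No uniformly valid set is of smaller order at any value of the effect. Third, when the threshold is identified and the jump is small, we find the limit law of the length and show that its mean equals the efficiency bound at Gaussian laws. Finally, one would like a single set with uniformly exact coverage and length of order $r_n$. We prove that there is none.

Several ideas are borrowed. The use of residuals computed under the null follows Elliott and M\"uller (2007). Our statistic is an integrated likelihood ratio of Shiryaev--Roberts type. With known distributions, the resulting set, its optimality among equivariant sets and its Brownian approximation go back to Siegmund (1988), and the link between length and power to Pratt (1961). Switching between tests according to the estimated size of the effect appears in Elliott, M\"uller and Watson (2015). The impossibility proof uses the bounded completeness of moment-restricted families, an idea of Hoeffding (1977).

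Section 2 gives the model and the preliminary estimators. Section 3 constructs the confidence sets, and Section 4 contains the lower bounds. Section 5 concludes. The proofs are in Appendix A and the lemmas on which they rely in Appendix B.

\section{\textbf{MODEL AND ESTIMATORS}}

We observe $(y_t,x_t)$, $t=1,\dots,n$, from
\begin{equation}\label{model}
y_t=\beta'x_t+\delta'x_t\one\{q_t>\gamma_0\}+\varepsilon_t,\qquad x_t=(w_t',q_t)'\in\mathbb{R}^k,\quad w_t=(1,x_{t2}')',
\end{equation}
where $x_{t2}$ may be absent and $\gamma_0$ lies in a known interval $\Gamma=[\gamma_L,\gamma_U]$. For $d=(d_1,d_2',d_3)'\in\mathbb{R}^k$ define the matrix $B(u)$ and the vector $d(u)$ by
\[
d(u)=B(u)d=(d_1+d_3u,\ d_2')',
\]
so that $d'x_t=d(q_t)'w_t$. The size of the jump is $J=|\delta(\gamma_0)|$, where $|\cdot|$ is the Euclidean norm. Put $\beta_-=\beta$ and $\beta_+=\beta+\delta$. With $f$ the density of $q_t$, assumed to exist on $\Gamma$, let
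\[
D(u)=f(u)E(w_tw_t'\mid q_t=u),\qquad V(u)=f(u)E(w_tw_t'\varepsilon_t^2\mid q_t=u).
\]
Fix a constant $\bar C$ and a nondecreasing function $\omega$ with $\omega(0+)=0$. The procedures below use neither.

\begin{AsmZ}
The sequence $\{x_t,\varepsilon_t\}$ is strictly stationary, and its $\rho$-mixing coefficients satisfy $\sum_m\rho_m^{1/2}\le\bar C$. Also $E(\varepsilon_t\mid x_t,\{x_j,\varepsilon_j\}_{j<t})=0$ and $E|x_t|^4+E|x_t\varepsilon_t|^4\le\bar C$.
\end{AsmZ}

\begin{AsmQ}
For all $u\in\Gamma$,
\[
f(u)E(|w_t|^4+|w_t\varepsilon_t|^4\mid q_t=u)\le\bar C,\qquad |D(u)-D(\gamma_0)|+|V(u)-V(\gamma_0)|\le\omega(|u-\gamma_0|),
\]
and the eigenvalues of $D(u)$ and $V(u)$ are at least $1/\bar C$. So are those of $E(x_tx_t'\one_F)$ and $E(x_tx_t'\varepsilon_t^2\one_F)$, for $F=\{q_t\le\gamma_L\}$ and for $F=\{q_t>\gamma_U\}$.
\end{AsmQ}

Let $\cP=\cP(\bar C,\omega)$ be the class of all specifications $P$ of (\ref{model}) that satisfy Assumptions Z and Q, with $|\delta|\le\bar C$ and with $\gamma_0$ at distance at least $1/\bar C$ from the endpoints of $\Gamma$. These are uniform versions of the conditions of Hansen (2000) and HLS, except that we require nondegeneracy throughout $\Gamma$ and in both tails. There is no lower bound on $\delta$. HLS treat two cases: their Assumption C, where $J=0$ and $\delta_3\ne0$ is fixed, and their Assumption J, where $\delta=dn^{-\varphi}$ with $d(\gamma_0)\neq0$ and $0<\varphi<1/2$.

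We write $\iv{u,v}$ for the interval $(\min\{u,v\},\max\{u,v\}]$, $\sum_I$ for the sum over those $t$ with $q_t\in I$, and $\Gamma_h=\{u\in\Gamma:|u-\gamma_0|\le h\}$.

\subsection{Estimators}

The regime of an observation with $q_t\notin\Gamma$ is known. Regress $y_t$ on $x_t$ separately over $\{q_t\le\gamma_L\}$ and $\{q_t>\gamma_U\}$. The two regressions on odd $t$ give estimates of $\beta_-$ and $\beta_+$, whose difference $\wt\delta$ estimates $\delta$. The two regressions on even $t$ give $\wh\beta_\pm$, together with White's estimators $\wh\Sigma_\pm$ of the variances of $\sqrt n(\wh\beta_\pm-\beta_\pm)$. Set
\[
e_t(\gamma)=y_t-x_t'\wh\beta_-\one\{q_t\le\gamma\}-x_t'\wh\beta_+\one\{q_t>\gamma\},
\]
and let $\check\gamma$ minimize $\sum_te_t(\gamma)^2$ over $\Gamma$.

Divide $\Gamma$ into $\lceil n^{1/5}\rceil$ bins $I_j$ of equal width $a$. Choose constants $\kappa_n\to0$ with $\kappa_n\ge n^{-1/6}$, for instance $\kappa_n=1/\log n$. For $u\in I_j$ define
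\[
\wh D(u)=\frac1{na}\sum_{I_j}w_tw_t',\qquad \wh V(u)=\frac1{na}\sum_{I_j}w_tw_t'e_t(\check\gamma)^2,\qquad \wh\lambda(u)=\min\Big\{1,\frac{\kappa_n}{\sup_{v\in I_j}|\wt\delta(v)|}\Big\}.
\]
With $\wh b(u)=\wh\lambda(u)\wt\delta(u)$ and $\wh G=\wh D\wh V^{-1}\wh D$, define an instrument and a measure on $\Gamma$ by
\[
z_t=\wh b(q_t)'\wh D(q_t)\wh V(q_t)^{-1}w_t,\qquad \wh\tau(du)=n\,\wh b(u)'\wh G(u)\wh b(u)\,du.
\]
The measure $\wh\tau$ estimates the variance of sums of $z_t\varepsilon_t$. The factor $\wh\lambda$ damps a large jump, so that a central limit theorem still applies. If a matrix to be inverted is singular, which has vanishing probability, our sets are taken to be $\Gamma$.

\section{\textbf{UNIFORMLY ROBUST CONFIDENCE REGIONS}}

We first explain why a new statistic is needed. The HLS set consists of those $\gamma$ for which $QLR_n(\gamma)\le\wh\xi F^{-1}(s)$. Here $QLR_n$ is the quasi-likelihood ratio, $\wh\xi$ is their kernel estimator of its scale, and $F(x)=(1-e^{-x/2})^2$.

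\begin{proposition}\label{prop}
Let $\wh\xi$ use the Epanechnikov kernel and bandwidth $h_n=n^{-\nu}$, $0<\nu<1/3$. For any $s,\epsilon\in(0,1)$ there is a sequence in a single class $\cP$, with $\delta_3=1$ and $J\to0$, along which the coverage of the HLS set is eventually below $\epsilon$.
\end{proposition}

\subsection{A Set with Exact Coverage}

For a hypothesized threshold $\gamma$, let
\[
S_\gamma(u)=-\sgn(u-\gamma)\sum_{\iv{\gamma,u}}z_te_t(\gamma),\qquad 
A(\gamma)=\int_\Gamma\exp\Big\{S_\gamma(u)-\tfrac12\wh\tau\iv{\gamma,u}\Big\}\wh\tau(du).
\]
To calibrate $A(\gamma)$, draw standard Brownian motions $W_\pm$ and standard normal $k$-vectors $\eta_\pm$, independent of each other and of the data. Let $A^*(\gamma)$ be $A(\gamma)$ with $S_\gamma(u)$ replaced by
\[
S^*_\gamma(u)=W_\pm(\wh\tau\iv{\gamma,u})+\wh R\iv{\gamma,u}'\,\wh\Sigma_\pm^{1/2}\eta_\pm,\qquad \wh R(I)=\sqrt n\int_IB(v)'\wh G(v)\wh b(v)\,dv,
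\]
where $\pm$ is the sign of $u-\gamma$. With $P^*$ denoting probability given the data, put
\[
p(\gamma)=P^*\{A^*(\gamma)\ge A(\gamma)\},\qquad \wh\Gamma_s=\{\gamma\in\Gamma:p(\gamma)>1-s\}.
\]

\begin{theorem}\label{exact}
Let $\bar r_n=\max\{r_n,(n\kappa_n^2)^{-1}\}$. For every class $\cP$ and every $s\in(0,1)$,

\emph{(a)} $\displaystyle\lim_{n\to\infty}\sup_{P\in\cP}\big|P\{\gamma_0\in\wh\Gamma_s\}-s\big|=0$;

\emph{(b)} $\displaystyle\lim_{M\to\infty}\limsup_{n\to\infty}\sup_{P\in\cP}P\{\wh\Gamma_s\not\subset\Gamma_{M\bar r_n}\}=0$.
\end{theorem}

Part (a) extends the coverage statement of HLS from their two cases to every $\delta$, uniformly. The radius $\bar r_n$ is of the order of $r_n$ unless $J/\kappa_n\to\infty$.

\subsection{A Set with Optimal Rate}

To recover the rate $r_n$ at large jumps we spend part of the error probability on an undamped statistic. Let $S^\infty_\gamma$ and $\wh\tau^\infty$ be $S_\gamma$ and $\wh\tau$ computed with $\wh\lambda\equiv1$, and define
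\[
T(\gamma)=\frac38\int_\Gamma\frac{S^\infty_\gamma(u)^2\,\wh\tau^\infty(du)}{(1+\wh\tau^\infty\iv{\gamma,u})^{5/2}},\qquad 
\pi(\gamma)=\frac{1-s}2\min\Big\{1,\Big(\frac{|\wt\delta(\gamma)|}{\kappa_n}-1\Big)_+\Big\},
\]
\[
\wh\Gamma^\dagger_s=\{\gamma\in\Gamma:\ p(\gamma)>1-s-\pi(\gamma),\ \ \pi(\gamma)T(\gamma)\le1\}.
\]

\begin{theorem}\label{honest}
For every class $\cP$ and every $s\in(0,1)$,

\emph{(a)} $\liminf_n\inf_{P\in\cP}P\{\gamma_0\in\wh\Gamma^\dagger_s\}\ge s$, and the coverage tends to $s$ along every sequence in $\cP$ with $J=o(\kappa_n)$;

\emph{(b)} $\displaystyle\lim_{M\to\infty}\limsup_{n\to\infty}\sup_{P\in\cP}P\{\wh\Gamma^\dagger_s\not\subset\Gamma_{Mr_n}\}=0$.
\end{theorem}

With $\kappa_n=1/\log n$, the condition $J=o(\kappa_n)$ holds in both cases treated by HLS. As is usual with test inversion, our sets need not be intervals and may be empty.

\subsection{Asymptotic Length}

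Near a kink, information about the threshold does not accumulate at a constant rate in $u$. We therefore measure a set $F\subset\Gamma$ by
\[
\cI(F)=n\int_F\delta(u)'D(u)V(u)^{-1}D(u)\delta(u)\,du.
\]
Under Assumption J of HLS, this is asymptotically a multiple of Lebesgue measure near $\gamma_0$. Let $W$ be a two-sided standard Brownian motion, and put
\[
Z(g)=W(g)-|g|/2,\qquad \cA=\int_{\mathbb{R}}e^{Z(g)}dg.
\]
With $K_0$ and $K_1$ the modified Bessel functions of the second kind, define $v_s$, $c_s$ and $L_s$ by
\[
v_se^{-v_s}K_1(v_s)=s,\qquad c_s=4/v_s,\qquad L_s=4e^{-v_s}K_0(v_s).
\]
Finally, let $\wh\gamma$ be any point with $A(\wh\gamma)\le(1+1/n)\inf_\Gamma A$.

\begin{theorem}\label{length}
Along every sequence in $\cP$ with $n|\delta|^2\to\infty$ and $J=o(\kappa_n)$, we have $\wh\Gamma_s=\wh\Gamma_s^\dagger$ with probability tending to one, and
\[
\cI(\wh\Gamma_s)\overset{d}{\longrightarrow}\mathcal{L}_s:=\Leb\{g:e^{Z(g)}>\cA/c_s\},\qquad E\mathcal{L}_s=L_s.
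\]
Moreover, $\sgn(\wh\gamma-\gamma_0)\,\cI\iv{\gamma_0,\wh\gamma}\overset{d}{\longrightarrow}\argmax_gZ(g)$.
\end{theorem}

At a kink, $\cI\iv{\gamma_0,u}$ is locally proportional to $n\delta_3^2|u-\gamma_0|^3$. The last statement thus gives a cube-root law of the kind in Theorem 1 of HLS, a law of Hansen's kind under a shrinking jump, and all the laws in between.

\begin{remark}\rm
In the limit experiment the likelihood ratio set is $\{g:2\max Z-2Z(g)\le c\}$, with $c=F^{-1}(s)$. By (\ref{shift}) below its mean length is $E[\cA\one\{\max Z\le c/2\}]$. Each side of $Z$ stays below $c/2$ with probability $\sqrt s$. Tilting by $e^{Z(g)}$ turns the drift into $+1/2$, and optional stopping at the hitting time $\varsigma$ of $c/2$ gives $E\int_0^\varsigma(1-e^{Z(g)-c/2})dg=c-\sqrt s$ under that drift. The mean length is therefore $2\sqrt s(c-\sqrt s)$. At $s=0.95$ this is about $12.4$, against $L_s\approx12.1$. The gain in the constant is modest, but the next section shows that no further gain is possible.
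\end{remark}

\section{\textbf{LOWER BOUNDS}}

Let $\cG(\bar C,\omega)$ consist of those $P\in\cP(\bar C,\omega)$ for which the data are i.i.d., $\varepsilon_t\mid x_t\sim\mathcal N(0,\sigma^2(q_t))$ for some function $\sigma^2$, and the continuity condition of Assumption Q holds with any point of $\Gamma$ in place of $\gamma_0$. Below, $\wt\Gamma$ is an arbitrary sequence of confidence sets, jointly measurable in $\gamma$ and the data.

\begin{theorem}\label{lower}
Suppose that $\liminf_n\inf_{P\in\cG(2\bar C,\omega)}P\{\gamma_0\in\wt\Gamma\}\ge s$.

\emph{(a)} For every $\epsilon>0$ there is $c>0$ such that
\[
\liminf_{n\to\infty}\ \inf_{P\in\cG(\bar C,\omega)}P\{\Leb(\wt\Gamma)\ge cr_n\}\ge s-\epsilon.
\]

\emph{(b)} Take a sequence in $\cG(\bar C,\omega)$ with $n|\delta|^2\to\infty$ and $J\to0$. Let $P_{n,g}$ be its $n$th member with the threshold moved to the point $u$ at which $\sgn(u-\gamma_0)\cI\iv{\gamma_0,u}=g$. Then
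\[
\lim_{\Lambda\to\infty}\liminf_{M\to\infty}\liminf_{n\to\infty}\frac1{2M}\int_{-M}^ME_{n,g}\min\{\cI(\wt\Gamma),\Lambda\}\,dg\ \ge\ L_s.
\]
If $J=o(\kappa_n)$, equality holds for $\wh\Gamma_s$ and for $\wh\Gamma^\dagger_s$.
\end{theorem}

Part (a) takes an infimum over $P$. Hence $r_n$ is the optimal order at each value of $\delta$, and not only in the worst case. Part (b) bounds an average, so it also bounds the local maximum risk.

It remains to ask whether Theorem \ref{exact}(a) and Theorem \ref{honest}(b) can hold for the same set. They cannot.

\begin{theorem}\label{impossible}
Suppose that $\sup_{P\in\cP(2\bar C,\omega)}|P\{\gamma_0\in\wt\Gamma\}-s|\to0$. Then, for every fixed $P\in\cG(\bar C,\omega)$ and every $v\in\mathbb{R}$,
\[
P\{\gamma_0+v/n\in\wt\Gamma\}\to s.
\]
Consequently $\liminf_nP\{\Leb(\wt\Gamma)\ge M/n\}\ge s$ for every $M$.
\end{theorem}

At a fixed jump $r_n$ is of order $1/n$, so an exact set must lose a diverging factor there. The set $\wh\Gamma_s$ loses at most the factor $\kappa_n^{-2}$, which may diverge arbitrarily slowly. In this sense Theorem \ref{exact} cannot be improved.

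\section{\textbf{CONCLUSION}}

Uniformly valid inference on a threshold is possible at the optimal rate for every threshold effect. Uniformly exact inference is possible at that rate up to an arbitrarily slow factor at large jumps, and this factor cannot be removed. Our sharp constant has a narrower scope. It concerns identified thresholds with small jumps, and its optimality is proved at Gaussian laws whose variance depends on $q_t$ alone. We do not determine the best constant at a fixed jump or under weak identification. All results are asymptotic, and we have not examined the finite-sample choice of $\kappa_n$ or of the bins.

\appendix
\section{\textbf{PROOFS OF MAIN THEOREMS}}

The letters $C$ and $c$ denote positive constants that do not depend on $n$ or on $P\in\cP$, and ``w.p.a.1'' means with probability approaching one. To prove a uniform statement we take an arbitrary sequence in $\cP$ and pass to subsequences. We may thus assume that either $n|\delta|^2\to\infty$ (the \emph{strong case}) or $\sqrt n\delta$ is bounded (the \emph{weak case}).

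To treat $S_\gamma$ and $S^\infty_\gamma$ together, let $\kappa$ stand for $\kappa_n$ or for $\infty$; it is $\kappa_n$ unless we say otherwise. Put
\[
r=\max\{r_n,(n\kappa^2)^{-1}\},\quad \psi(h)=J+|\delta_3|h,\quad \phi(h)=\min\{\kappa,\psi(h)\},\quad N(h)=nh\phi(h)^2.
\]
The \emph{small-jump case} is the strong case with $J=o(\min\{1,\kappa\})$.

Let $D_a$ and $V_a$ be the step functions obtained by averaging $D$ and $V$ over bins, and let $\lambda$ be $\wh\lambda$ with $\delta$ in place of $\wt\delta$. Define
\[
b(u)=\lambda(u)\delta(u),\quad H=D_aV_a^{-1},\quad G=HD_a,\quad \tau(du)=nb'Gb\,du,\quad z^0_t=b(q_t)'H(q_t)w_t.
\]
Note that $HV_aH'=G$, and that the eigenvalues of $D_a$, $V_a$ and $G$ lie in $[c,C]$. With $m_t=\delta'x_t$, let
\[
U^0(I)=\sum_Iz^0_t\varepsilon_t,\qquad U^\pm(I)=\sum_Iz_t\{\varepsilon_t-x_t'(\wh\beta_\pm-\beta_\pm)\},\qquad \mu(I)=\sum_Iz_tm_t.
\]
Substituting (\ref{model}) gives the identity
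\begin{equation}\label{decomp}
S_\gamma(u)=\mp U^\pm\iv{\gamma,u}+\mu\big(\iv{\gamma,u}\cap\iv{\gamma,\gamma_0}\big),
\end{equation}
with the upper signs when $u>\gamma$. In the strong case define $u_n(g)$ by $\sgn(u_n(g)-\gamma_0)\tau\iv{\gamma_0,u_n(g)}=g$, and put $X_n(g)=-\sgn(g)U^0\iv{\gamma_0,u_n(g)}$. By Lemma \ref{geom}, for fixed $M\ge1$ and large $n$,
\begin{equation}\label{window}
[-cM,cM]\subset u_n^{-1}(\Gamma_{Mr})\subset[-CM^3,CM^3].
\end{equation}

\subsection{\textbf{Proof of Theorem \ref{exact}}}

We show that $p(\gamma_0)$ is asymptotically uniform on $[0,1]$, which gives (a), and we prove (b) along the way. Let $\Psi$ be the distribution function of $\cA$. It is continuous and strictly increasing on $(0,\infty)$ by Lemma \ref{bessel}.

\textbf{Strong case: the statistic.} By (\ref{decomp}) and Lemma \ref{strong}(a,b), on $\Gamma_{Mr}$ we have $S_{\gamma_0}(u_n(g))=X_n(g)+o_p(1)$ uniformly, and $\wh\tau-\tau$ has total variation $o_p(1)$. For $h=|u-\gamma_0|\ge Mr$, the same lemma gives $\wh\tau\iv{\gamma_0,u}\asymp N(h)\ge cM$ and $|S_{\gamma_0}(u)|\le O_p(1)N(h)^{2/3}$. Changing variables to $g=\wh\tau\iv{\gamma_0,u}$, the contribution of $\Gamma\setminus\Gamma_{Mr}$ to $A(\gamma_0)$ is at most
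\begin{equation}\label{tail}
2\int_{cM}^\infty\exp\{O_p(1)g^{2/3}-g/2\}\,dg,
\end{equation}
where the $O_p(1)$ term does not depend on $M$. Since $\phi(r)\le\kappa_n\to0$, Lemma \ref{fclt} applies. Letting $n\to\infty$ and then $M\to\infty$ yields $A(\gamma_0)\overset d\to\cA$.

\textbf{Strong case: the simulated statistic.} By Cauchy--Schwarz and Lemma \ref{prelim}, w.p.a.1 we have $|\wh\Sigma_\pm^{1/2}\wh R(I)|\le C\{\wh\tau(I)|I|\}^{1/2}$ for all $I$. The change of variables $g=\wh\tau\iv{\gamma,u}$ then gives
\begin{equation}\label{dom}
\sup_{\gamma\in\Gamma}A^*(\gamma)\le\sum_\pm\int_0^\infty\exp\{W_\pm(g)-g/2+C|\eta_\pm|\sqrt g\}\,dg.
\end{equation}
The right side is finite almost surely, and its law is fixed. For every small $\epsilon>0$, Lemmas \ref{geom} and \ref{strong}(a) show that the $\wh\tau$-masses of $[\gamma_0-\epsilon,\gamma_0-\epsilon/2]$ and $[\gamma_0+\epsilon/2,\gamma_0+\epsilon]$ diverge in probability. Hence, uniformly in $\gamma\in\Gamma_{Mr}$, the range of $g$ on each side increases to $[0,\infty)$, and $|u-\gamma|\to0$ for bounded $g$. The term in $\wh R$ therefore vanishes. Dominated convergence and the continuity of $\Psi$ give
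\begin{equation}\label{pval}
\sup_{\gamma\in\Gamma_{Mr}}|p(\gamma)-1+\Psi(A(\gamma))|=o_p(1).
\end{equation}
So $p(\gamma_0)$ is asymptotically uniform.

\textbf{Strong case: the radius.} Let $h=|\gamma-\gamma_0|\ge Mr$, and let $u$ lie in the half of $\iv{\gamma,\gamma_0}$ adjacent to $\gamma_0$. Fix $\epsilon>0$. For $M$ large, (\ref{decomp}) and Lemma \ref{strong} show that, with probability at least $1-\epsilon$ for large $n$,
\begin{equation}\label{power}
S_\gamma(u)-\tfrac12\wh\tau\iv{\gamma,u}\ge cN(h)-O_p(1)N(h)^{2/3}\ge cN(h)/2
\end{equation}
for all such $\gamma$ and $u$. This holds for both values of $\kappa$. The half-interval has $\wh\tau$-mass at least $cN(h)$, so $A(\gamma)\ge cM$. By (\ref{dom}), $p(\gamma)\le1-s$ for all these $\gamma$ once $M$ is large. This proves (b).

\textbf{Weak case.} Here $r_n\ge c$, so (b) is trivial, and $\wh\lambda=\lambda=1$ w.p.a.1. Put $\wt d_n=\sqrt n\,\wt\delta=O_p(1)$ and
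\[
\Omega_n(I)=\int_IB'GB\,du,\qquad \mathbb{X}_n(I)=n^{-1/2}\sum_IB(q_t)'H(q_t)w_t\varepsilon_t.
\]
Pass to a subsequence along which $\gamma_0$, $\sqrt n\delta$ and the four asymptotic variance matrices of the tail regressions converge. Denote by $\Sigma_\pm$ the limits for even $t$. By the Arzel\`a--Ascoli theorem we may also assume that $\Omega_n(I)\to\Omega(I)$ uniformly over intervals.

Freezing $B$ on each bin shows that $\int_IB'HVH'B$ and $\int_IB'HDB$ both equal $\Omega_n(I)+O(a)$. Lemmas \ref{maximal} and \ref{prelim}(b,c) then give, uniformly in $I$,
\[
U^\pm(I)=\wt d_n'\big\{\mathbb{X}_n(I)-\Omega(I)\sqrt n(\wh\beta_\pm-\beta_\pm)\big\}+o_p(1),
\]
\[
\wh\tau(I)=\wt d_n'\Omega(I)\wt d_n+o_p(1),\qquad \wh R(I)=\Omega(I)\wt d_n+o_p(1).
\]
By the martingale central limit theorem (\ref{clt}) and Lemma \ref{maximal}(b), $\mathbb{X}_n$ converges weakly to a continuous centred Gaussian process with independent increments and variance $\Omega(I)$. The convergence is joint with that of the four tail regressions. The five limits are independent, because no observation enters two of the five sums. In particular $\wt d_n$ converges to a nondegenerate normal vector $\wt d$, and $\sqrt n(\wh\beta_\pm-\beta_\pm)$ to $\mathcal N(0,\Sigma_\pm)$.

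Given $\wt d$, the limit of $S_{\gamma_0}$ is, on each side, a Brownian motion run by the clock $\wt d'\Omega\wt d$, plus $\wt d'\Omega$ times an independent $\mathcal N(0,\Sigma_\pm)$ vector. The two sides are independent. This is exactly the limit of the conditional law of $S^*_{\gamma_0}$. The integral defining $A$ is continuous under uniform convergence of the exponent to a continuous function and weak convergence of the measure. Hence $A(\gamma_0)$ and the conditional law of $A^*(\gamma_0)$ converge jointly, to a variable $\cA'$ and to the law of $\cA'$ given $\wt d$.

This conditional law has no atoms. Indeed $\wt d\ne0$ almost surely and $\wt d'\Omega(I)\wt d\ge c\int_I|\wt d(u)|^2du$, so the clock on the right side is not zero. Write the Brownian motion on that side as a bridge plus an independent linear term with a normal slope. Then $\cA'$ is strictly increasing in that slope. The probability integral transform now shows that $p(\gamma_0)$ is asymptotically uniform. \hfill$\blacksquare$

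\subsection{\textbf{Proof of Theorem \ref{honest}}}

We may assume that $J/\kappa_n\to\iota\in[0,\infty]$. Since $|\delta_3|\bar r_n\le Cn^{-1/3}$ and $\wt\delta-\delta=O_p(n^{-1/2})$,
\begin{equation}\label{switch}
\sup_{\gamma\in\Gamma_{M\bar r_n}}\big||\wt\delta(\gamma)|-J\big|=o_p(\kappa_n).
\end{equation}
Thus $\pi(\gamma_0)$ converges in probability to $\pi_0=\frac{1-s}2\min\{1,(\iota-1)_+\}$.

\textbf{(a)} If $\iota<1$, then $\pi(\gamma_0)=0$ w.p.a.1, and the coverage tends to $s$ by Theorem \ref{exact}. If $\iota\ge1$, we are in the strong case. Take $\kappa=\infty$. The argument leading to (\ref{tail}) gives
\[
T(\gamma_0)\le\frac38\int_{-M}^M\frac{X_n(g)^2\,dg}{(1+|g|)^{5/2}}+o_p(1)+O_p(1)\int_M^\infty g^{4/3-5/2}dg,
\]
where the $O_p(1)$ term does not depend on $M$. The summands of $X_n$ are martingale differences, so $EX_n(g)^2\to|g|$ uniformly on $[-M,M]$, by (\ref{var}) below. Also $\frac38\int_{\mathbb{R}}|g|(1+|g|)^{-5/2}dg=1$. Markov's inequality yields $\limsup_nP\{T(\gamma_0)>x\}\le1/x$ for all $x>0$. The limiting noncoverage is therefore at most $(1-s-\pi_0)+\pi_0=1-s$.

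\textbf{(b)} We have $\wh\Gamma^\dagger_s\subset\wh\Gamma_{(1+s)/2}$, so Theorem \ref{exact}(b) confines $\wh\Gamma^\dagger_s$ to $\Gamma_{M\bar r_n}$ with probability close to one. If $\iota<\infty$, then $\bar r_n\le Cr_n$ and we are done. If $\iota=\infty$, then $\pi=(1-s)/2$ on $\Gamma_{M\bar r_n}$ w.p.a.1, by (\ref{switch}). Apply (\ref{power}) with $\kappa=\infty$. With probability close to one, every $\gamma$ with $h=|\gamma-\gamma_0|\ge M'r_n$ satisfies
\[
T(\gamma)\ge cN(h)^3/(1+CN(h))^{5/2}\ge c\sqrt{M'}.
\]
This exceeds $2/(1-s)$ for large $M'$. \hfill$\blacksquare$

\subsection{\textbf{Proof of Theorem \ref{length}}}

By (\ref{switch}), $\pi=0$ on $\Gamma_{Mr}$ w.p.a.1. Both sets lie in $\Gamma_{Mr}$ with probability close to one, so they coincide w.p.a.1.

Let $\gamma=u_n(g_0)$ and $u=u_n(g)$. The $\tau$-mass of $\iv{\gamma,u}\cap\iv{\gamma,\gamma_0}$ is $(|g-g_0|+|g_0|-|g|)/2$. Hence (\ref{decomp}) and Lemma \ref{strong} give, uniformly for bounded $g$ and $g_0$,
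\[
S_\gamma(u)-\tfrac12\wh\tau\iv{\gamma,u}=\{X_n(g)-|g|/2\}-\{X_n(g_0)-|g_0|/2\}+o_p(1).
\]
The bound (\ref{tail}) holds uniformly for bounded $g_0$, because the term in $\mu$ in (\ref{decomp}) is then $O_p(1)$. By Lemma \ref{fclt}, the process $g_0\mapsto A(u_n(g_0))$ converges weakly to $\cA e^{-Z(g_0)}$ on compact sets.

By (\ref{shift}) and Fubini's theorem, the set $\{g:\cA e^{-Z(g)}=c_s\}$ is almost surely null. Also $d\cI/d\tau\to1$ uniformly on $\Gamma_{Mr}$, since $\lambda=1$ there and $D$ and $V$ are continuous at $\gamma_0$. The convergence of $\cI(\wh\Gamma_s)$ now follows from (\ref{pval}), the continuous mapping theorem and Theorem \ref{exact}(b). By Lemma \ref{bessel}, $E\mathcal L_s=E[\cA\one\{\cA<c_s\}]=L_s$.

Finally, $A(\gamma_0)=O_p(1)$, whereas $A\ge cM$ outside $\Gamma_{Mr}$ with probability close to one. Thus $u_n^{-1}(\wh\gamma)=O_p(1)$. As $Z$ has a unique maximizer almost surely, the argmax theorem gives the last claim. \hfill$\blacksquare$

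\subsection{\textbf{Proof of Theorem \ref{lower}}}

In $\cG$ we have $V=\sigma^2D$. Moving the threshold by at most $1/(2\bar C)$ gives a member of $\cG(2\bar C,\omega)$.

\textbf{(a)} Moving the threshold from $\gamma_0$ to $\gamma$ produces a Kullback--Leibler divergence of $\cI\iv{\gamma_0,\gamma}/2$. This is at most $Cc_0$ when $|\gamma-\gamma_0|\le c_0r_n$ and $c_0\le1$. For small $c_0$, Pinsker's inequality gives $P\{\gamma\in\wt\Gamma\}\ge s-\epsilon/2-o(1)$, uniformly in such $\gamma$ and in $P$. So the fraction of $[\gamma_0,\gamma_0+c_0r_n]$ covered by $\wt\Gamma$ has mean at least $s-\epsilon/2-o(1)$. It therefore exceeds $\epsilon/2$ with probability at least $s-\epsilon-o(1)$.

\textbf{(b)} Take $\kappa=\infty$. Since $d\cI/d\tau\to1$ uniformly on $\Gamma_{Mr}$, Lemma \ref{fclt} remains true when $u_n$ is defined through $\cI$, and we so define it. Under $P_{n,v}$, with $I=\iv{u_n(v),u_n(g)}$,
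\[
\log\frac{dP_{n,g}}{dP_{n,v}}=-\sgn(g-v)\sum_I\frac{m_t\varepsilon_t}{\sigma^2(q_t)}-\frac12\sum_I\frac{m_t^2}{\sigma^2(q_t)}.
\]
On $\Gamma_{Mr}$ the matrix $H(u)$ differs from $\sigma^{-2}(u)$ times the identity by $o(1)$. By Lemma \ref{maximal}, the right side is thus $X_n(g)-X_n(v)-|g-v|/2+o_p(1)$, uniformly for bounded $g$. Therefore, under $P_{n,v}$,
\[
\cA_{n,v}:=\int_{|g-v|\le\Lambda/2}\frac{dP_{n,g}}{dP_{n,v}}\,dg\ \overset d\longrightarrow\ \cA_\Lambda:=\int_{-\Lambda/2}^{\Lambda/2}e^{Z(g)}dg.
\]
Let $\chi_v=\one\{u_n(v)\in\wt\Gamma\}$. Since $\min\{\cI(\wt\Gamma),\Lambda\}\ge\int_{|v-g|\le\Lambda/2}\chi_v\,dv$, Fubini's theorem gives
\[
\int_{-M}^ME_{n,g}\min\{\cI(\wt\Gamma),\Lambda\}\,dg\ge\int_{|v|\le M-\Lambda/2}E_{n,v}[\chi_v\cA_{n,v}]\,dv.
\]
Now $\chi_v\cA_{n,v}\ge c_s\chi_v-(c_s-\cA_{n,v})_+$. By the coverage assumption and Fatou's lemma, the lower limit in $n$ and then $M$ of the average is at least $c_ss-E(c_s-\cA_\Lambda)_+$. As $\Lambda\to\infty$, this tends to $E[\cA\one\{\cA\le c_s\}]=L_s$.

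If $J=o(\kappa_n)$, Theorem \ref{length} applies to $P_{n,g}$ for each fixed $g$, because moving the threshold changes the jump by $O(n^{-1/3})$. For our sets the average then tends to $E\min\{\mathcal L_s,\Lambda\}$, which increases to $L_s$. \hfill$\blacksquare$

\subsection{\textbf{Proof of Theorem \ref{impossible}}}

Let $\gamma_n=\gamma_0+v/n$ and $I_n=\iv{\gamma_0,\gamma_n}$. Let $P_n$ be $P$ with the threshold moved to $\gamma_n$, and let $E_n$ be its expectation. Put
\[
\epsilon_t=\big(y_t-\beta'x_t-m_t\one\{q_t>\gamma_n\}\big)/\sigma(q_t),\qquad \theta_t=\sgn(v)m_t/\sigma(q_t).
\]
Given $x_t$ with $q_t\in I_n$, the law of $\epsilon_t$ is $\Phi=\mathcal N(0,1)$ under $P_n$ and $\mathcal N(\theta_t,1)$ under $P$. Hence
\[
\frac{dP}{dP_n}=\prod_t(1+h^0_t),\qquad h_t^0=h^0_{\theta_t}(\epsilon_t)\one\{q_t\in I_n\},\qquad h^0_\theta(e)=\exp(\theta e-\theta^2/2)-1.
\]

Let $\mathcal H$ be the space of bounded functions $h$ with $\int h(e)e^j\,d\Phi(e)=0$ for $j=0,1,2$. A bounded function orthogonal to $\mathcal H$ is a polynomial of degree at most two, and so it is constant. By the Hahn--Banach theorem, $\mathcal H$ is dense among the mean-zero functions in $L^1(\Phi)$.

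Fix $\eta\in(0,1)$. The map $\theta\mapsto h^0_\theta$ is continuous into $L^1(\Phi)$. So there is a step function $\theta\mapsto h_\theta\in\mathcal H$, with finitely many values, such that $\|h_\theta-h^0_\theta\|_{L^1}\le\eta$ for $|\theta|\le1/\eta$ and $h_\theta=0$ otherwise. Put $h_t=h_{\theta_t}(\epsilon_t)\one\{q_t\in I_n\}$. Since $\|h^0_\theta\|_{L^1}\le2$, Assumption Q and Markov's inequality give
\[
nE_n|h_t-h^0_t|\le C|v|\eta,\qquad nE_n|h_t|\le C|v|.
\]

Consider the polynomials
\[
Q_n(z)=E_n\Big[\one\{\gamma_n\in\wt\Gamma\}\prod_t(1+zh_t)\Big],\qquad z\in\mathbb{C}.
\]
By independence, $|Q_n(z)|\le\exp(C|v||z|)$. Let $z$ be real with $|z|\sup_{\theta,e}|h_\theta(e)|\le1$. Then $1+zh_t$ takes values in $[0,2]$ and is a conditional density relative to $P_n$. It leaves the law of $x_t$ and the first two conditional moments of the error unchanged, and it at most doubles the fourth moments. For large $n$ it thus defines a member of $\cP(2\bar C,\omega)$ with threshold $\gamma_n$. Hence $Q_n(z)\to s$ on a real interval. By Vitali's theorem on locally bounded analytic functions, $Q_n(1)\to s$.

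Each factor $1+h^0_t$ is nonnegative with mean one. Expanding the product therefore gives
\[
|Q_n(1)-P\{\gamma_n\in\wt\Gamma\}|\le(1+E_n|h_t-h^0_t|)^n-1\le e^{C|v|\eta}-1.
\]
Letting $\eta\to0$ proves the first claim. For the second, $n\Leb(\wt\Gamma\cap[\gamma_0,\gamma_0+L/n])$ is at most $L$ and its mean tends to $sL$. It is thus at least $M$ with limiting probability at least $s-M/L$, and $L$ is arbitrary. \hfill$\blacksquare$

\subsection{\textbf{Proof of Proposition \ref{prop}}}

Take i.i.d.\ data with $q_t$ uniform on $[-1,1]$ and $x_{t2}$ an independent Bernoulli$(\vartheta)$ variable. Given $x_t$, let $\varepsilon_t$ be centred normal, with variance $1$ if $x_{t2}=1$ and $\vartheta$ otherwise. Then $E\varepsilon_t^2\le2\vartheta$. Let $\Gamma=[-1/2,1/2]$, $\gamma_0=0$ and $\delta=(0,J,1)'$, with $n^{-1/3}\ll J\ll h_n$.

Let the superscript $ls$ denote least squares, and let $\mathrm{SSR}(\gamma)$ be the concentrated sum of squares. The HLS set covers $0$ if and only if
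\[
\mathrm{SSR}(0)-\mathrm{SSR}(\gamma^{ls})\le\wh v\,F^{-1}(s),\qquad
\wh v=\frac{\sum_t(x_t'\delta^{ls})^2(\varepsilon^{ls}_t)^2K((q_t-\gamma^{ls})/h_n)}{\sum_t(x_t'\delta^{ls})^2K((q_t-\gamma^{ls})/h_n)},
\]
where $K$ is the kernel.

Given the regressors, the vector $\Delta$ of fitted minus true regression values lies in one of $n+1$ subspaces of dimension at most $12$. Since $|\Delta|^2\le2\Delta'\varepsilon$, a Gaussian union bound gives $|\Delta|^2=O_p(\log n)$. The observations outside $\Gamma$ then show that the errors in the slopes are $O_p((\log n/n)^{1/2})$. The observations in $\iv{0,\gamma^{ls}}$ with $x_{t2}=0$ show that $\gamma^{ls}=O_p((\log n/n)^{1/3})=o_p(h_n)$. Uniformly over the kernel window, therefore, $x_t'\delta^{ls}=q_t+o_p(h_n)$, $\varepsilon_t^{ls}=\varepsilon_t+o_p(1)$, and the kernel weight is $K(q_t/h_n)+o_p(1)$. The law of large numbers gives $\wh v\overset p\to E\varepsilon_t^2$.

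Holding the slopes at their $\sqrt n$-consistent estimates for $\gamma=0$, we obtain
\[
\mathrm{SSR}(0)-\mathrm{SSR}(\gamma^{ls})\ge\max_{|\gamma|\le M/(nJ^2)}\Big\{-2\sgn(\gamma)\sum_{\iv{0,\gamma}}m_t\varepsilon_t-\sum_{\iv{0,\gamma}}m_t^2\Big\}+o_p(1).
\]
In this range $m_t=Jx_{t2}+o(J)$, because $nJ^3\to\infty$. By Lemma \ref{maximal} and (\ref{clt}), the process in braces converges weakly to $2W(g)-|g|$, with $g=n\vartheta J^2\gamma/2$. The maximum of this limit over $\mathbb{R}$ has distribution function $F$. Letting $M\to\infty$, the limiting coverage is at most $F(2\vartheta F^{-1}(s))$, which is below $\epsilon$ for small $\vartheta$. \hfill$\blacksquare$

\section{\textbf{AUXILIARY LEMMAS}}

We use the following published results. Assumption Z implies $\rho_m\le\bar C^2/m^2$. Hence, for any function $\xi_t$ of $(x_t,\varepsilon_t)$,
\begin{equation}\label{rosenthal}
\operatorname{var}\Big(\sum_t\xi_t\Big)\le CnE\xi_t^2,\qquad E\Big|\sum_t(\xi_t-E\xi_t)\Big|^4\le C\{nE\xi_t^4+(nE\xi_t^2)^2\}.
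\end{equation}
The first bound follows from the definition of $\rho_m$, and the second from Shao (1995, Theorem 1.1). If partial sums satisfy $E|S_j-S_i|^4\le C(j-i)^2$ for $0\le i<j\le l$, then $P\{\max_j|S_j|>y\}\le C'l^2/y^4$ (Billingsley, 1968, Theorem 12.2). Finally, for a martingale difference array $\xi_{nt}$, McLeish (1974, Theorem 2.3) gives
\begin{equation}\label{clt}
\sum_tE\xi_{nt}^4\to0\ \text{ and }\ \sum_t\xi_{nt}^2\overset p\to v\quad\Longrightarrow\quad\sum_t\xi_{nt}\overset d\to\mathcal N(0,v).
\end{equation}
In our applications, (\ref{rosenthal}) and the first condition reduce the second to convergence of the variance.

\begin{lemma}\label{maximal}
Let $I\subset\Gamma$ be an interval, $L\ge n|I|$, and $\xi_t$ a function of $(x_t,\varepsilon_t)$. Let $\Xi$ be the supremum of $|\sum_{I'}\xi_t-E\sum_{I'}\xi_t|$ over intervals $I'\subset I$.

\emph{(a)} If $f(u)E(\xi_t^2\mid q_t=u)\le C$ on $I$, then $P\{\Xi>xL\}\le Cx^{-3}L^{-1}$ for $0<x\le1$.

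\emph{(b)} If $f(u)E(\xi_t^4\mid q_t=u)\le C$ on $I$ and $L\ge1$, then $P\{\Xi>x\sqrt L\}\le Cx^{-4}$ for $x>0$. In particular $E\Xi^2\le CL$.
\end{lemma}

\begin{proof}
Note that $f\le\bar C$, since $|w_t|\ge1$. Cut $I$ into equal cells. Then $\Xi$ is at most twice the largest centred sum over an initial union of cells, plus twice the largest value of $\sum_{I'}|\xi_t|+E\sum_{I'}|\xi_t|$ over cells $I'$.

For (a), use $\lceil C/x\rceil$ cells, so that $E\sum_{I'}|\xi_t|\le xL/16$ in each. There are $O(1/x)$ centred sums to control, and each has variance at most $CL$. Chebyshev's inequality gives the bound.

For (b), use $\lceil L\rceil$ cells. By (\ref{rosenthal}), the centred sum over $l$ consecutive cells has fourth moment at most $Cl^2$, and $\sum_{I'}|\xi_t|$ over one cell has fourth moment at most $C$. Apply Billingsley's inequality to the former and a union bound to the latter.
\end{proof}

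\begin{lemma}\label{geom}
For large $n$, all $h>0$ and all intervals $I\subset\Gamma_h$, we have $|b|\le\phi(h)$ on $\Gamma_h$ and
\[
cN(h)(|I|/h)^3\le\tau(I)\le Cn|I|\phi(h)^2.
\]
If $|I|\ge h/2$, then $\int_I|b(u)||\delta(u)|\,du\ge ch\phi(h)\psi(h)$. Moreover $tN(h)\le N(th)\le t^3N(h)$ for $t\ge1$, and $nr\ge c$. In the strong case $r\to0$, $N(r)\asymp1$ and $\sqrt n\phi(r)\to\infty$. In the small-jump case $\phi(r)\to0$, and eventually $\lambda=1$ on $\Gamma_{Mr}$ and $\phi(Mr)=\psi(Mr)$.
\end{lemma}

\begin{proof}
Over a bin, $|\delta(u)|$ varies by at most $Ca=o(\kappa)$. Hence
\[
\tfrac12\min\{\kappa,|\delta(u)|\}\le|b(u)|\le\min\{\kappa,|\delta(u)|\},
\]
which gives the upper bounds. Let $\bar\delta=\sup_I|\delta(u)|$. Then $|\delta_3||I|\le2\bar\delta$ and $J\le\bar\delta+|\delta_3|h$, so $\bar\delta\ge\psi(h)|I|/(6h)$. By convexity the supremum is reached at an endpoint of $I$, and $|\delta(u)|\ge\bar\delta/2$ within distance $|I|/4$ of that endpoint. This gives both lower bounds.

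The remaining claims follow from the definitions and three facts: $|\delta|\asymp J+|\delta_3|$, $|\delta_3|r\le Cn^{-1/3}$, and
\[
N(h)\asymp\min\big\{n\kappa^2h,\ \max\{nJ^2h,\ n\delta_3^2h^3\}\big\}.\qedhere
\]
\end{proof}

\begin{lemma}\label{prelim}
The following hold along every sequence in $\cP$.

\emph{(a)} The errors $\wt\delta-\delta$ and $\wh\beta_\pm-\beta_\pm$ are $O_p(n^{-1/2})$, and $\wh\Sigma_\pm$ is consistent.

\emph{(b)} $\sup_\Gamma\big(|\wh D-D_a|+|\wh V-V_a|+|\wh\lambda/\lambda-1|\big)=o_p(1)$. Also
\[
z_t=\lambda(q_t)\wt\delta(q_t)'\{H(q_t)+\cE(q_t)\}w_t,
\]
where $\cE$ equals a matrix $\cE_j$ on bin $I_j$, and $\bar\cE:=(\sum_j|\cE_j|^2)^{1/2}=o_p(1)$.

\emph{(c)} For nonrandom $d\in\mathbb{R}^k$ and $h\ge c/n$, there is a variable $Y_d(h)$ with $EY_d(h)^2\le Cnh\sup_{\Gamma_h}|\lambda(u)d(u)|^2$ such that, for all intervals $I\subset\Gamma_h$,
\[
\Big|\sum_I\lambda(q_t)d(q_t)'H(q_t)w_t\varepsilon_t\Big|\le Y_d(h),\qquad \Big|\sum_I\lambda(q_t)d(q_t)'\cE(q_t)w_t\varepsilon_t\Big|\le\bar\cE\,Y_d(h).
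\]
\end{lemma}

\begin{proof}
Part (a) is ordinary least squares with martingale difference scores, using the variance bound in (\ref{rosenthal}).

For (b), we first locate $\check\gamma$. Let $\check I=\iv{\gamma_0,\check\gamma}$ and $\wh m_t=x_t'(\wh\beta_+-\wh\beta_-)$. Since $\check\gamma$ fits at least as well as $\gamma_0$, Lemma \ref{maximal}(b) and part (a) give
\[
\sum_{\check I}\wh m_t^2\le2\Big|\sum_{\check I}\wh m_te_t(\gamma_0)\Big|=O_p(\sqrt n).
\]
Hence $\sum_{\check I}m_t^2=O_p(\sqrt n)$. Let $u_-<\gamma_0<u_+$ solve $n\int_{\iv{\gamma_0,u_\pm}}|\delta(u)|^2du=n^{2/3}$, taking the endpoint of $\Gamma$ when there is no solution. When there is one, $\sum_{\iv{\gamma_0,u_\pm}}m_t^2$ has mean at least $cn^{2/3}$ and variance at most $Cn^{2/3}$. So $\check\gamma\in[u_-,u_+]$ w.p.a.1. With $\Delta_t=e_t(\check\gamma)-\varepsilon_t$, Markov's inequality then gives
\[
\sum_\Gamma|w_t|^2\Delta_t^2\le2\sum_{[u_-,u_+]}|w_t|^2m_t^2+O_p(1)=O_p(n^{2/3}).
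\]
Thus the quantities $s_j=(na)^{-1}\sum_{I_j}|w_t|^2\Delta_t^2$ satisfy $\sum_js_j=O_p(n^{-2/15})$.

Let $V^0_j=(na)^{-1}\sum_{I_j}w_tw_t'\varepsilon_t^2$, and let a subscript $j$ denote the value on $I_j$. By (\ref{rosenthal}),
\[
E\sum_j\big(|\wh D_j-D_{a,j}|^2+|V^0_j-V_{a,j}|^2\big)\le C/(na^2)\to0.
\]
By Cauchy--Schwarz, $|\wh V_j-V^0_j|\le s_j+2(s_j\operatorname{tr}V^0_j)^{1/2}$. Therefore $\sum_j|\wh V_j-V_{a,j}|^2=o_p(1)$. Also $|\wh\lambda/\lambda-1|\le C|\wt\delta-\delta|/\kappa=O_p(n^{-1/3})$ on each of the $O(n^{1/5})$ bins. Part (b) follows with $\cE=(\wh\lambda/\lambda)\wh D\wh V^{-1}-H$.

For (c), let $Y_d(h)$ be the supremum over $I$ of the first sum in absolute value, plus
\[
\Big(\sum_j\sup_{I\subset I_j\cap\Gamma_h}\Big|\sum_I\lambda(q_t)w_t\varepsilon_td(q_t)'\Big|^2\Big)^{1/2}.
\]
The second inequality is Cauchy--Schwarz across bins. The moment bound follows from Lemma \ref{maximal}(b), because $\sum_j\max\{1,n|I_j\cap\Gamma_h|\}\le2nh+2$, the sum being over the bins that meet $\Gamma_h$.
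\end{proof}

\begin{lemma}\label{strong}
Consider the strong case, with either value of $\kappa$. Let $h$ range over $[r,|\Gamma|]$ and $I$ over intervals in $\Gamma_h$.

\emph{(a)} Uniformly in $h$, the total variation of $\wh\tau-\tau$ on $\Gamma_h$ is $o_p(1)N(h)$. Hence, w.p.a.1, $cN(h)\le\wh\tau(I)\le CN(h)$ whenever $|I|\ge h/2$.

\emph{(b)} Uniformly in $h$ and $I$, $|U^\pm(I)|\le O_p(1)N(h)^{2/3}$. For fixed $M$, $\sup_{I\subset\Gamma_{Mr}}|U^\pm(I)-U^0(I)|=o_p(1)$.

\emph{(c)} There is $c>0$ with the following property. For each $\epsilon>0$ there is $M$ such that, with probability at least $1-\epsilon$ for large $n$,
\[
\mu(I)-\tfrac12\wh\tau(I)\ge cN(h)\quad\text{whenever } h\ge Mr\text{ and }|I|\ge h/2.
\]
In the small-jump case, $\sup_{I\subset\Gamma_{Mr}}|\mu(I)-\tau(I)|=o_p(1)$ for fixed $M$.
\end{lemma}

\begin{proof}
Since $\sqrt n\phi(r)\to\infty$, Lemma \ref{prelim} gives, on $\Gamma_h$ and uniformly in $h$,
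\begin{equation}\label{zerr}
|\wh b-b|\le o_p(1)\phi(h),\qquad|z_t-z^0_t|\le o_p(1)\phi(h)|w_t|.
\end{equation}
Part (a) follows from this and Lemma \ref{geom}.

For (b), let $d_1,\dots,d_k$ be the coordinate vectors divided by $\sqrt n$. Expand $\wt\delta-\delta$ in this basis. Lemma \ref{prelim} and (\ref{zerr}) give $|U^0(I)|\le Y_\delta(h)$ and
\[
|U^\pm(I)-U^0(I)|\le o_p(1)Y_\delta(h)+O_p(1)\Big\{\sum_iY_{d_i}(h)+n^{-1/2}\phi(h)\sum_{\Gamma_h}|w_t|^2\Big\},
\]
where the $o_p$ and $O_p$ factors do not depend on $h$. Here $EY_\delta(h)\le CN(h)^{1/2}$, and the term in braces has mean at most $C\{hN(h)\}^{1/2}$. Taking $h=Mr\to0$ proves the second claim. For the first, divide by $N(h)^{2/3}$ and sum the means over $h=2^ir$. The sum is at most $C\sum_i2^{-i/6}$. Intermediate values of $h$ are covered because $N(2h)\le8N(h)$.

For (c), put $\bar N(h)=nh\phi(h)\psi(h)\ge N(h)$. Apply Lemma \ref{maximal}(a) on $\Gamma_h$, for $h=2^iMr$, to $|w_t|^2$ and to $z^0_tm_t/(\phi(h)\psi(h))$. Together with (\ref{zerr}), this shows that, outside an event of probability at most $C/(x^3Mnr)+o(1)$,
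\begin{equation}\label{signal}
\Big|\mu(I)-n\int_Ib'HD\,\delta(u)\,du\Big|\le Cx\bar N(h)\quad\text{for all }h\ge Mr\text{ and all }I.
\end{equation}

We next replace $HD$ by $G=HD_a$. On $\Gamma_h$ we have $|D-D_a|\le2\omega(h+a)$, so the error is at most $C\omega(h+a)\bar N(h)$. When $h\ge a$ there is a second bound. Over a complete bin, $\lambda\delta(u)'H(D-D_a)\delta(u)$ would integrate to zero if $\delta(u)$ were frozen at the midpoint. Freezing changes the integrand by at most $C\phi(h)|\delta_3|a\le C\phi(h)\psi(h)a/h$. The two incomplete bins contribute at most $Cna\phi(h)\psi(h)$. So the error is also at most $C(a/h)\bar N(h)$. Using the first bound for $h\le\sqrt a$ and the second otherwise, the error is $o(1)\bar N(h)$ uniformly in $h$.

Finally,
\[
b'G\delta(u)-\tfrac12b'Gb=(\lambda-\lambda^2/2)\,\delta(u)'G\delta(u)\ge c|b||\delta(u)|.
\]
By Lemma \ref{geom}, $n$ times the integral of this over $I$ is at least $c\bar N(h)$ when $|I|\ge h/2$. Choosing $x$ small and then $M$ large, and using (a), proves the first claim. In the small-jump case, $b=\delta(\cdot)$ on $\Gamma_{Mr}$, $\bar N(Mr)=O(1)$ and $nr\to\infty$. The second claim then follows from (\ref{signal}) with $h=Mr$ and $x$ arbitrarily small.
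\end{proof}

\begin{lemma}\label{fclt}
In the strong case, if $\phi(r)\to0$, then $X_n$ converges weakly to $W$ in the uniform metric on compact sets.
\end{lemma}

\begin{proof}
By (\ref{window}) it suffices to work on $\Gamma_h$ with $h=Mr$. There $V-V_a\to0$ uniformly. So throughout the strong case, and uniformly in $I\subset\Gamma_h$,
\begin{equation}\label{var}
EU^0(I)^2=n\int_Ib'HVH'b\,du=\tau(I)(1+o(1)).
\end{equation}
Sums over disjoint intervals are uncorrelated, and
\[
E\sum_{\Gamma_h}(z^0_t\varepsilon_t)^4\le Cnh\phi(h)^4\le C\phi(h)^2N(h)\to0.
\]
By (\ref{clt}), the finite-dimensional distributions converge.

For tightness, Lemma \ref{geom} shows that an interval in $\Gamma_h$ of $\tau$-mass at most $c\epsilon^3$ has length at most $\epsilon h$. It thus lies in one of $O(1/\epsilon)$ fixed intervals of length at most $2\epsilon h$. Since $nh\to\infty$, Lemma \ref{maximal}(b) applies to each of them. The probability that $|U^0|$ exceeds $x$ on some such interval is therefore at most $C\epsilon^{-1}\{\epsilon N(h)\}^2x^{-4}=O(\epsilon)x^{-4}$.
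\end{proof}

\begin{lemma}\label{bessel}
For $v>0$,
\[
P\{\cA\le4/v\}=ve^{-v}K_1(v),\qquad E[\cA\one\{\cA\le4/v\}]=4e^{-v}K_0(v).
\]
For every bounded measurable functional $\Upsilon$ and every $g$,
\begin{equation}\label{shift}
E\,\Upsilon\big(Z(g+\cdot)-Z(g)\big)=E\big[e^{Z(-g)}\Upsilon(Z)\big].
\end{equation}
\end{lemma}

\begin{proof}
By Dufresne (1990), $\int_0^\infty e^{W(g)-g/2}dg$ is distributed as $2/\mathsf e$, with $\mathsf e$ standard exponential. So $\cA$ has the law of $2/\mathsf e_1+2/\mathsf e_2$, with independent terms. This sum is at most $4/v$ if and only if both $\mathsf e_i$ exceed $v/2$ and $(\mathsf e_1-v/2)(\mathsf e_2-v/2)\ge v^2/4$. By lack of memory, the probability is
\[
e^{-v}\int_0^\infty e^{-t-v^2/(4t)}dt=ve^{-v}K_1(v).
\]
Since $(vK_1)'=-vK_0$, the variable $4/\cA$ has density $ve^{-v}(K_0(v)+K_1(v))$. Since $K_0'=-K_1$, integration gives the second formula.

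By the Cameron--Martin theorem, tilting by $e^{Z(-g)}$ adds $\operatorname{cov}(W(x),W(-g))=(|x|+|g|-|x+g|)/2$ to the mean of $Z(x)$. The new mean is $(|g|-|x+g|)/2$, which is that of $Z(g+x)-Z(g)$. The covariances also agree, and this proves (\ref{shift}).
\end{proof}

\end{document}
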